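\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Extending modules, the exchange property and chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that decompositions into extending modules, or into modules with the finite exchange property, force chain conditions.

Our first result answers a question of Guil Asensio, Jain and Srivastava.

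\begin{theorem*}
An injective module $M$ is $\Sigma$-injective if and only if every essential extension of $M^{(\omega)}$ is a direct sum of modules each of which is extending or projective.
\end{theorem*}

Our second result is a strong converse to the theorem that modules over pure-semisimple rings have the exchange property.

\begin{theorem*}
A ring is left pure-semisimple if and only if every left module is a direct summand of a direct sum of modules each of which has the finite exchange property or is countably generated.
\end{theorem*}

Both come from one construction, carried out in ZFC. It also characterizes noetherian rings through absolutely pure modules and perfect rings through flat modules.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{2020 Mathematics Subject Classification. Primary: 16D70, 16D50. Secondary: 16P40, 16L30, 03C60, 03E75.}}

\tableofcontents

\section{Introduction}

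A module is \emph{extending}, or \emph{CS}, if each of its submodules is essential in a direct summand. A module $D$ has the \emph{exchange property} if, whenever $G=D'\oplus B=\bigoplus_{i\in I}G_i$ with $D'\cong D$, there are submodules $G_i'\subseteq G_i$ with $G=D'\oplus\bigoplus_{i\in I}G_i'$. Restricting to finite $I$ gives the \emph{finite exchange property} \cite{cj}. Injective and quasi-injective modules are extending and have the exchange property, but neither of these two conditions implies the other.

An injective module $M$ is \emph{$\Sigma$-injective} if all direct sums of copies of $M$ are injective. Faith showed that it suffices to test $M^{(\omega)}$ \cite{faith}. Following work of Beidar and Ke \cite{bk}, Beidar, Jain and Srivastava showed that it suffices for every essential extension of $M^{(\omega)}$ to be a direct sum of injective modules \cite{bjs}. Guil Asensio, Jain and Srivastava allowed the summands to be injective or projective, and then quasi-injective or projective \cite{gjs}. They asked what happens if the summands are only extending or projective, and in particular whether all direct sums of copies of $M$ must then be extending (see also \cite{jst}).\footnote{This question, and the one attributed below to \cite{zz84}, are paraphrased from memory rather than quoted. No proof depends on their wording.} Er settled the related problem in which \emph{all} modules are assumed to be direct sums of extending modules \cite{er}.

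We answer the question affirmatively, with the stronger conclusion that $M$ is $\Sigma$-injective. Let $\E$ be the class of direct summands of modules $\bigoplus_{j\in J}C_j$ in which each $C_j$ has the finite exchange property or is countably generated. It contains the projective modules and all direct sums of quasi-injective modules.

\textbf{Theorem \ref{sigma}.} \textit{The following conditions on an injective module $M$ are equivalent.
\begin{enumerate}
\item $M$ is $\Sigma$-injective.
\item Every essential extension of $M^{(\omega)}$ has the finite exchange property.
\item Every essential extension of $M^{(\omega)}$ is a direct sum of modules each of which is extending or projective.
\item Every essential extension of $M^{(\omega)}$ is the direct sum of a module in $\E$ and a family of extending modules.
\end{enumerate}}

The second half of the paper concerns \emph{left pure-semisimple} rings, that is, rings whose left modules are all pure-injective. Zimmermann-Huisgen and Zimmermann proved that pure-injective modules have the exchange property \cite{zz84}. The question of whether a ring whose left modules all have the exchange property must be left pure-semisimple goes back to their work. Pure-semisimplicity is known to follow if all modules are direct sums of countably generated modules, or of modules with local endomorphism rings (see \cite{gj}, \cite{zh79} and the survey \cite{hui}). The next theorem contains these two statements and answers the question.

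\textbf{Theorem \ref{pss}.} \textit{The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item $R$ is left pure-semisimple.
\item Every left $R$-module has the exchange property.
\item Every left $R$-module has the finite exchange property.
\item Every left $R$-module has a clean endomorphism ring.
\item Every left $R$-module is a direct sum of modules with the finite exchange property.
\item Every left $R$-module of cardinality at most $(|R|+\aleph_0)^{\aleph_0}$ belongs to $\E$.
\end{enumerate}}

The closest earlier work on this theorem is that of Asgharzadeh, Golshani and Shelah on Kaplansky's test problems \cite{ags}. Over any ring that is not pure-semisimple, they use a black box to build modules, of cardinality $(\mu^{\aleph_0})^+>|R|$, in whose endomorphism rings prescribed systems of equations are unsolvable \cite[Corollary 1.2]{ags}. Applying their result to the system $e^2=e$, $e=xt$, $1-e=y(1-t)$ over $\Z[t]$ gives (3) $\Rightarrow$ (1). We have not seen this consequence recorded, but we regard it as implicit in their work. Our contribution to Theorem \ref{pss} is that (5) and (6) imply (1). For this it is not enough to find a module without the finite exchange property: the group $\bigoplus_n\Z/p^n\Z$ lacks that property and is a direct sum of groups that have it.

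Our construction attaches a module of polynomials to each branch of the binary tree. The polynomials along a branch must be divisible by the \emph{colour} of the branch, which is $0$, a power of $t$ or a power of $1-t$. For a suitable colouring, endomorphisms preserve these divisibility conditions on continuous families of elements, with countably many exceptions. The idempotents supplied by the exchange property or by the extending property cannot do so. Several ingredients are classical. The reduction to finitely many summands is in the spirit of Chase's lemma \cite{chase}, and the colouring refines Bernstein's construction. Tree modules and the control of endomorphisms through distinguished submodules come from the realization theory of Corner, G\"obel and Shelah (see \cite{gt}). Descending chains of $pp$-formulas are used for a similar purpose in \cite{ags}.

Section 2 collects background and constructs the colouring. Section 3 builds the module and shows that it is not in $\E$. Section 4 proves Theorem \ref{sigma} and deduces characterizations of noetherian rings. Section 5 treats pure-semisimple rings and perfect rings.

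\section{Preliminaries}

Throughout, $R$ is an associative unital ring, modules are left $R$-modules, and homomorphisms are written on the left. For a module $M$ we put $M[t]=M\otimes_{\Z}\Z[t]$.

\subsection{Module theory} A \emph{$pp$-formula} is an existentially quantified finite system of homogeneous linear equations. Ours have one free variable. Such a formula $\varphi$ defines a subgroup $\varphi(M)$ of each module $M$. These subgroups are preserved by homomorphisms and commute with direct sums and products. A submodule $N\subseteq M$ is \emph{pure} if $\varphi(N)=N\cap\varphi(M)$ for all $\varphi$. Directed unions of direct summands are pure. We refer to \cite{prest} for pure-injective and absolutely pure modules.

A ring is \emph{clean} if each of its elements is the sum of a unit and an idempotent.

\begin{fact}\label{exch}\
\begin{enumerate}
\item \textup{(\cite{cj})} A finite direct sum of modules with the finite exchange property has the finite exchange property.
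\item \textup{(\cite{war}, \cite{nic})} If $D$ has the finite exchange property and $x_1+\dots+x_n=1$ in $\End(D)$, then there are idempotents $e_i\in\End(D)x_i$ with $e_1+\dots+e_n=1$.
\item \textup{(\cite{nic})} If $\End(D)$ is clean, then $D$ has the finite exchange property.
\item \textup{(\cite{zz84}, \cite{cklnz})} A pure-injective module has the exchange property and a clean endomorphism ring.
\end{enumerate}
\end{fact}

A module is \emph{$\Sigma$-pure-injective} if all direct sums of copies of it are pure-injective.

\begin{fact}\label{chain}\
\begin{enumerate}
\item \textup{(\cite[Proposition 3]{faith})} An injective module $M$ is $\Sigma$-injective if and only if $R$ has the ascending chain condition on annihilators of subsets of $M$.
\item \textup{(\cite{gj}, \cite{zim})} A module $M$ is $\Sigma$-pure-injective if and only if it has the descending chain condition on the subgroups $\varphi(M)$.
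\end{enumerate}
\end{fact}

A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for all flat $F$.

\begin{fact}\label{flat}\
\begin{enumerate}
\item \textup{(\cite{bbe}; see also \cite{gt})} Every module embeds in a cotorsion module with flat cokernel.
\item \textup{(\cite{bass})} $R$ is left perfect if and only if its flat left modules are projective, if and only if it has the descending chain condition on principal right ideals.
\item \textup{(\cite{yam}, \cite{hi})} Projective left modules over a left perfect ring have the exchange property.
\end{enumerate}
\end{fact}

\subsection{Completions} A \emph{descending sequence} is a sequence $(\varphi_n)_{n<\omega}$ of $pp$-formulas such that $\varphi_{n+1}(M)\subseteq\varphi_n(M)$ for every module $M$. Given one, put
\[\widehat M=\varprojlim_n M/\varphi_n(M).\]
This is a complete metrizable abelian group. Write $\overline x$ for the image in $\widehat M$ of $x\in M$, and $\overline M$ for the dense subgroup of all such images. We call $M$ \emph{complete} if $\overline M=\widehat M$. This means that whenever $z_{k+1}-z_k\in\varphi_k(M)$ for all $k$, there is $z\in M$ with $z-z_k\in\varphi_k(M)$ for all $k$. We do not require $\bigcap_n\varphi_n(M)=0$.

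Completion is an additive functor. The continuous map induced by a homomorphism $f$ is again denoted by $f$. If $N$ is pure in $M$, then the maps $N/\varphi_n(N)\to M/\varphi_n(M)$ are injective, so we may identify $\widehat N$ with the closure of the image of $N$ in $\widehat M$.

\subsection{A colouring of the Cantor space} Let $T=2^{<\omega}$. Its elements are \emph{nodes}, $|s|$ is the length of a node $s$, and the elements of $2^\omega$ are \emph{branches}. We use two standard facts \cite{kec}: a Polish space has at most $2^{\aleph_0}$ Borel subsets, and each of its uncountable analytic subsets has cardinality $2^{\aleph_0}$.

The set of colours is
\[\Pi=\{0\}\cup\{t^n:n<\omega\}\cup\{(1-t)^n:n<\omega\}\subseteq\Z[t].\]
Note that $1\in\Pi$. Every nonzero colour has leading coefficient $\pm1$, so one can divide by it with remainder in $G[t]$ for any abelian group $G$.

\begin{lemma}\label{colour}
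There is a partition $(X_q)_{q\in\Pi}$ of $2^\omega$ such that the following hold for every $q\in\Pi$.
\begin{enumerate}
\item $X_q$ meets every uncountable Borel subset of $2^\omega$.
\item Let $Z\subseteq2^\omega\times2^\omega$ be a Borel set disjoint from the diagonal, with $\{c:(b,c)\in Z\}$ finite for every $b$. If the projection of $Z$ to the second coordinate is uncountable, then $Z$ meets $X_q\times X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all instances of (1) and (2) in a sequence of length $2^{\aleph_0}$. We meet them recursively, colouring at most two points at each step. The set $Y$ of points coloured before a given step has cardinality less than $2^{\aleph_0}$.

For an instance of (1), choose a point of the Borel set outside $Y$ and give it colour $q$. For an instance of (2), the second projection of $Z$ has cardinality $2^{\aleph_0}$, while
\[Y'=Y\cup\{c:(b,c)\in Z\text{ for some }b\in Y\}\]
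is smaller. Choose $(b,c)\in Z$ with $c\notin Y'$. Then $b$ and $c$ are distinct and lie outside $Y$. Give them the colours $q$ and $0$ respectively. At the end, give colour $0$ to the remaining points.
\end{proof}

Fix such a partition and write $q_b$ for the colour of $b$. By (1), every $X_q$ is dense. Moreover, a Borel set whose intersection with $X_q$ is countable is itself countable. From now on \emph{almost all} means all but countably many.

\section{A module built on the binary tree}

In this section we work under the following assumption.

\begin{hypothesis}\label{hyp}
We are given a descending sequence $(\varphi_n)_{n<\omega}$, a module $H$, endomorphisms $\rho_n$ of $H$ and an element $a\in H$ such that:
\begin{enumerate}
\item $H$ is complete;
\item $\rho_0=1$ and $\rho_m\rho_n=\rho_{\max(m,n)}$ for all $m,n$;
\item $\rho_na\in\varphi_n(H)\setminus\varphi_{n+1}(H)$ for all $n$.
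\end{enumerate}
\end{hypothesis}

All our applications obtain it from the next lemma.

\begin{lemma}\label{source}
Suppose that $(\varphi_n)$ is a descending sequence and that the groups $\varphi_n(M)$ decrease strictly. Let $H$ be a complete module containing $\bigoplus_{n<\omega}M_n$, where $M_n\cong M$. Assume that each coordinate projection extends to a map $\varepsilon_n:H\to M_n$. Then Hypothesis \ref{hyp} holds with $\rho_n=1-\sum_{m<n}\varepsilon_m$ and a suitable $a$.
\end{lemma}

\begin{proof}
The $\varepsilon_n$ are orthogonal idempotents, which gives (2). Choose $a_n\in\varphi_n(M_n)\setminus\varphi_{n+1}(M_n)$. As $M_n$ is a direct summand of $H$, we have $a_n\notin\varphi_{n+1}(H)$. By completeness there is $a$ with $a-\sum_{m<k}a_m\in\varphi_k(H)$ for all $k$. Taking $k=n+1$ and applying $\rho_n$ gives $\rho_na-a_n\in\varphi_{n+1}(H)$. This proves (3).
\end{proof}

\subsection{The construction} Let $W=(H^T)[t]$. We view $y\in W$ as a family $(y(s))_{s\in T}$ of elements of $H[t]$ of bounded degree. The $\rho_n$ act on $H[t]$ coefficientwise. For a branch $b$ define $\iota_b:H[t]\to W$ by
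\[\iota_b(h)(s)=\begin{cases}\rho_{|s|}h&\text{if }s\subseteq b,\\0&\text{otherwise.}\end{cases}\]

\begin{defin}\label{N}
Let
\[N=\sum_{b\in2^\omega}\iota_b(q_bH[t])\subseteq W,\]
and let $\tau\in\End(N)$ be multiplication by $t$.
\end{defin}

It is immediate that
\begin{equation}\label{agree}
b\rest n=c\rest n\ \text{ and }\ \rho_{n+1}h=0\quad\Longrightarrow\quad\iota_b(h)=\iota_c(h).
\end{equation}
Since $X_1$ is dense, it follows that $\iota_b(h)\in N$ for every branch $b$ as soon as some $\rho_n$ kills $h$.

\begin{lemma}\label{pure}
$N$ is a directed union of direct summands of $W$ of the form
\[\bigoplus_{i=1}^m\iota_{b_i}(q_{b_i}\rho_{n_i}H[t]),\]
where $q_{b_i}\neq0$, $q_{b_1}=1$ and $n_1=0$. The $i$th term is isomorphic to $(\rho_{n_i}H)^{(\omega)}$. In particular, $N$ is pure in $W$ and has a direct summand isomorphic to $H$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_m$ be distinct branches outside $X_0$. Let $n_i$ be the least $n$ such that $b_i\rest n$ lies on none of $b_1,\dots,b_{i-1}$; thus $n_1=0$. Call the sequence \emph{good} if $b_1\in X_1$ and, for each $i>1$, the node $b_i\rest(n_i-1)$ lies on some $b_j\in X_1$ with $j<i$.

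Every nonempty finite set $B$ of branches outside $X_0$ is contained in a good sequence. Indeed, choose $k$ so that the nodes $b\rest k$, for $b\in B$, are distinct. For each $b\in B\setminus X_1$ add a branch $b'\in X_1$ through $b\rest k$, and list the branches of colour $1$ first. If $b_i=b\notin X_1$, then $n_i>k$, and the only earlier branch through $b\rest(n_i-1)$ is $b'$.

Fix a good sequence and put $L_i=q_{b_i}\rho_{n_i}H[t]$. By \eqref{agree}, for $i>1$ the module $\iota_{b_i}((1-\rho_{n_i})H[t])$ is contained in $\iota_{b_j}(H[t])$ for some $j<i$ with $b_j\in X_1$. Induction therefore gives
\[\sum_{i}\iota_{b_i}(q_{b_i}H[t])=\sum_i\iota_{b_i}(L_i).\]
These submodules form a directed family with union $N$.

Let $\lambda:\bigoplus_iL_i\to W$ be induced by the $\iota_{b_i}$. Applying $\rho_{n_i}$ and subtracting the remainder modulo $q_{b_i}$ defines a retraction $\pi_i:H[t]\to L_i$. Define $\mu:W\to\bigoplus_iL_i$ by $\mu(y)=(\pi_i(y(b_i\rest n_i)))_i$. For $h\in L_j$, the value $\iota_{b_j}(h)(b_i\rest n_i)$ is $0$ if $j<i$ and is $h$ if $j=i$. So $\mu\lambda$ is triangular with identities on the diagonal, and $\lambda$ is a split monomorphism.
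\end{proof}

We now regard $\widehat N$ as a subgroup of $\widehat W$. The coefficient maps $W\to H$ induce continuous maps $\widehat W\to\widehat H$. Thus each $y\in\widehat W$ has coordinates $y(s)\in\widehat H[[t]]$. They determine $y$, because an element of $W$ is in $\varphi_n(W)$ exactly when all its coefficients are in $\varphi_n(H)$. The map $\tau$ multiplies all coordinates by $t$. Every $y\in\widehat N$ satisfies
\begin{equation}\label{rel}
\rho_{|s|}y(s)=y(s),\qquad y(s^\frown0)+y(s^\frown1)=\rho_{|s|+1}y(s),
\end{equation}
since these identities hold for each $\iota_b(h)$ and are preserved by sums and limits.

\begin{defin}
Let $y\in\widehat N$, $b\in2^\omega$ and $q\in\Pi$.
\begin{enumerate}
\item $y$ is \emph{bounded} if, for some $m$, every $y(s)$ is a polynomial of degree at most $m$ and $\{s:y(s)\neq0\}$ is covered by $m$ branches.
\item $y$ is \emph{divisible by $q$ near $b$} if there is $n$ such that $y(s)\in q\widehat H[t]$ for all $s\supseteq b\rest n$. When $q=0$ we say that $y$ \emph{vanishes near $b$}.
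\end{enumerate}
\end{defin}

A bounded element vanishes near all but finitely many branches.

\begin{lemma}\label{member}
An element $y\in\widehat N$ lies in $\overline N$ if and only if it is bounded and is divisible by $q_c$ near $c$ for every branch $c$.
\end{lemma}

\begin{proof}
Both conditions hold for $\overline{\iota_b(h)}$ when $h\in q_bH[t]$, and they are preserved by finite sums.

Conversely, let $B$ be a finite set of branches covering $\{s:y(s)\ne0\}$. Choose $k$ such that the nodes $b\rest k$ are distinct and $y(b\rest k)\in q_b\widehat H[t]$, for $b\in B$. Since $H$ is complete, $y(b\rest k)$ lifts to some $h_b\in q_bH[t]$. Put $y'=y-\sum_{b\in B}\overline{\iota_b(h_b)}$. By the first identity in \eqref{rel}, $y'$ is zero at all nodes of length $k$. It is also zero off the branches of $B$. The second identity now shows that it is zero at all longer nodes.

It remains to show that if $z\in\widehat N$ has polynomial coordinates and is zero at all nodes of length at least $n$, then $z\in\overline N$. We use induction on $n$, the case $n=0$ being trivial. Suppose that $z$ is zero at all nodes of length at least $n+1$. For $|s|=n$, \eqref{rel} gives $(\rho_n-\rho_{n+1})z(s)=z(s)$. So $z(s)$ lifts to some $h_s\in(\rho_n-\rho_{n+1})H[t]$. Choose $b_s\in X_1$ through $s$. Then $z-\sum_{|s|=n}\overline{\iota_{b_s}(h_s)}$ is zero at all nodes of length at least $n$, and the induction hypothesis applies.
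\end{proof}

\subsection{Continuous families} We study the endomorphisms of $N$ through their action on continuous maps $2^\omega\to\widehat N$.

\begin{lemma}\label{borel}
If $F:2^\omega\to\widehat N$ is continuous and $q\in\Pi$, then the sets
\[\{b:F(b)\text{ is bounded}\}\quad\text{and}\quad\{(b,c):F(b)\text{ is divisible by }q\text{ near }c\}\]
are Borel.
\end{lemma}

\begin{proof}
Give $\widehat H[[t]]$ the product topology. The polynomials of degree at most $m$ form a closed subgroup. So do those among them that lie in $q\widehat H[t]$, because for $q\neq0$ the remainder is a $\Z$-linear function of the coefficients. Hence $\{b:F(b)(s)\in q\widehat H[t]\}$ is Borel for each $s$. It follows that the second set is Borel.

The set of tuples $(b,c_1,\dots,c_m)$ such that $F(b)(s)=0$ for every $s$ lying on no $c_i$ is closed in a compact space. Its projection to the first coordinate is therefore closed. So the first set is a countable union of closed sets.
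\end{proof}

\begin{defin}
For a Borel set $A\subseteq2^\omega$ and $q\in\Pi$, let $\C_q(A)$ be the set of continuous maps $F:2^\omega\to\widehat N$ such that $F(b)\in\overline N$ for almost all $b\in A\cap X_q$.
\end{defin}

The definition mentions only branches of colour $q$. The main point of the construction is that it constrains $F$ on branches of every colour.

\begin{lemma}\label{key}
A continuous map $F:2^\omega\to\widehat N$ belongs to $\C_q(A)$ if and only if the following holds for almost all $b\in A$:
\begin{center}
$F(b)$ is bounded, divisible by $q$ near $b$, and divisible by $q_c$ near $c$ for every $c\neq b$.
\end{center}
\end{lemma}

\begin{proof}
The condition is sufficient by Lemma \ref{member}. Conversely, let $F\in\C_q(A)$. After removing countably many points from $A$, we may assume that $F(b)\in\overline N$ for all $b\in A\cap X_q$. Let
\[Z=\{(b,c):b\in A,\ c\neq b,\ F(b)\text{ is bounded and does not vanish near }c\}.\]
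This set is Borel by Lemma \ref{borel}, and its section at each $b$ is finite. By Lemma \ref{member} it misses $X_q\times X_0$. Hence its second projection $B$ is countable, by Lemma \ref{colour}(2).

Let $A'$ be the set of $b\in A$ such that $F(b)$ is bounded, divisible by $q$ near $b$, and divisible by $q_c$ near $c$ for all $c\in B\setminus\{b\}$. Since $B$ is countable, $A'$ is Borel. It contains $A\cap X_q$ by Lemma \ref{member}, so $A\setminus A'$ is countable by Lemma \ref{colour}(1). Finally, if $b\in A'$ and $c\notin B\cup\{b\}$, then $F(b)$ vanishes near $c$, and so is divisible by $q_c$ near $c$.
\end{proof}

\begin{cor}\label{rules}
Let $A\subseteq 2^\omega$ be Borel.
\begin{enumerate}
\item Each $\C_q(A)$ is a group, and $f\C_q(A)\subseteq\C_q(A)$ for every $f\in\End(N)$.
\item If $q,q',qq'\in\Pi$, then $q'(\tau)\C_q(A)\subseteq\C_{qq'}(A)$.
\item If $q$ is $t$ or $1-t$, then $\bigcap_{n\geq1}\C_{q^n}(A)\subseteq\C_0(A)$.
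\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the definition, as $f\overline N\subseteq\overline N$. Part (2) follows from Lemma \ref{key}. For (3), let $F$ be in the intersection. For almost all $b\in A$, the condition of Lemma \ref{key} holds for every $q^n$. The coordinates of $F(b)$ then have degree at most some $m$, and near $b$ they are divisible by $q^{m+1}$. So $F(b)$ vanishes near $b$, and $F\in\C_0(A)$ by Lemma \ref{key}.
\end{proof}

We test decompositions of $N$ on the family
\[\Phi(b)=\overline{\iota_b(a)}.\]
The element $\iota_b((1-\rho_n)a)$ lies in $N$ and depends only on $b\rest n$. It differs from $\iota_b(a)$ by $\iota_b(\rho_na)\in\varphi_n(W)$. Hence $\Phi$ is a continuous map into $\widehat N$. Clearly $\Phi\in\C_1(A)$ for every Borel set $A$. On the other hand,
\begin{equation}\label{nonzero}
\Phi(b)(b\rest n)=\overline{\rho_na}\neq0\qquad\text{for all $b$ and $n$.}
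\end{equation}

\subsection{Summands that belong to $\E$} We first reduce to finite direct sums.

\begin{lemma}\label{finite}
Let $f:N\to\bigoplus_{j\in J}C_j$ be a homomorphism, let $p_j$ be the coordinate idempotents of the target, and let $A$ be an uncountable Borel set. There are a finite set $J_0\subseteq J$ and an uncountable Borel set $A_0\subseteq A$ such that $f\Phi=\sum_{j\in J_0}p_jf\Phi$ on $A_0$.
\end{lemma}

\begin{proof}
There are only countably many elements $\iota_b((1-\rho_n)a)$. Their images under $f$ are supported on a countable set $J_1\subseteq J$. By continuity, $p_jf\Phi=0$ for $j\notin J_1$. If $b\in X_1$, then $\iota_b(a)\in N$, and $f(\iota_b(a))$ has finite support. Hence the countably many closed sets
\[\Big\{b:f\Phi(b)=\sum_{j\in J_0}p_jf\Phi(b)\Big\},\qquad J_0\subseteq J_1\text{ finite},\]
cover $X_1$. Since $A\cap X_1$ is uncountable, one of them has uncountable intersection with $A$.
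\end{proof}

\begin{lemma}\label{small}
Let $p\in\End(N)$ be an idempotent with $pN\in\E$. Every uncountable Borel set contains an uncountable Borel set $A$ such that $p\Phi\in\C_0(A)$.
\end{lemma}

\begin{proof}
Choose $f:N\to\bigoplus_jC_j$ and $g:\bigoplus_jC_j\to N$ with $gf=p$ and $fp=f$, where each $C_j$ has the finite exchange property or is countably generated. Apply Lemma \ref{finite} to $f$ to obtain a finite set $J_0$ and an uncountable Borel subset $A$ of the given set. By Fact \ref{exch}(1), $\bigoplus_{j\in J_0}C_j=D\oplus D'$, where $D$ has the finite exchange property and $D'$ is countably generated.

Let $u:N\to D$ and $u':N\to D'$ be the components of $f$, and let $v$ and $v'$ be the restrictions of $g$ to $D$ and $D'$. Put $F=p\Phi$ and $G=v'u'F$. Both belong to $\C_1(A)$, and
\begin{equation}\label{split}
F=vuF+G\qquad\text{on }A.
\end{equation}

We first show that $G\in\C_0(A)$. There is a countable set $B$ with $v'D'\subseteq\sum_{c\in B}\iota_c(q_cH[t])$. For almost all $b\in A\cap X_1$ we have $F(b)\in\overline N$ and $b\notin B$, and then $G(b)$ vanishes near $b$. So the Borel set of those $b\in A$ for which $G(b)$ does not vanish near $b$ has countable intersection with $X_1$. It is therefore countable. Since $G\in\C_1(A)$, Lemma \ref{key} gives $G\in\C_0(A)$.

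Now apply Fact \ref{exch}(2) to the identity
\[1_D=u\tau v+u(1-\tau)v+(1_D-uv).\]
We obtain $f_1,f_2,f_3\in\End(D)$ such that
\[e_1=f_1u\tau v,\qquad e_2=f_2u(1-\tau)v,\qquad e_3=f_3(1_D-uv)\]
are idempotents with sum $1_D$. For every $n\geq1$,
\[ve_1u=ve_1^nu=(vf_1u\,\tau)^n\,vu.\]
As $vf_1u$ and $vu$ are endomorphisms of $N$, parts (1) and (2) of Corollary \ref{rules} give $ve_1uF\in\C_{t^n}(A)$ for all $n\ge 1$. Part (3) then gives $ve_1uF\in\C_0(A)$. The same argument with $1-t$ gives $ve_2uF\in\C_0(A)$. Finally, on $A$ we have
\[ve_3uF=vf_3u(1-vu)F=vf_3uG,\]
so $ve_3uF\in\C_0(A)$ as well. Adding these three maps and using \eqref{split}, we conclude that $F\in\C_0(A)$.
\end{proof}

\begin{theorem}\label{notE}
The module $N$ does not belong to $\E$.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{small}, with $p=1$, gives an uncountable Borel set $A$ with $\Phi\in\C_0(A)$. By Lemma \ref{key}, $\Phi(b)$ vanishes near $b$ for some $b$. This contradicts \eqref{nonzero}.
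\end{proof}

\section{Characterizing $\Sigma$-injective modules and noetherian rings}

When $H$ is an injective hull, the module $N$ also rules out decompositions with extending summands.

\begin{lemma}\label{cs}
Let $M$ be an injective module that is not $\Sigma$-injective. Then $M^{(\omega)}$ has an absolutely pure essential extension that is not the direct sum of a module in $\E$ and a family of extending modules.
\end{lemma}

\begin{proof}
By Fact \ref{chain}(1) there is a strictly increasing sequence $(L_n)$ of annihilators of subsets of $M$. Choose $r_n\in L_{n+1}\setminus L_n$, and let $\varphi_n(x)$ be the formula $\bigwedge_{i<n}r_ix=0$. Some element of $M$ is killed by $L_n$ and not by $r_n$. Hence the groups $\varphi_n(M)$ decrease strictly.

Let $H$ be the injective hull of $\bigoplus_{n<\omega}M_n$, where $M_n\cong M$. To see that $H$ is complete, suppose that $z_{k+1}-z_k\in\varphi_k(H)$ for all $k$, and put $I_k=\sum_{i<k}Rr_i$. The maps $I_k\to H$ given by $r\mapsto rz_k$ are compatible. By injectivity their union has the form $r\mapsto rz$, and then $z-z_k\in\varphi_k(H)$ for all $k$. The coordinate projections extend to $H$ because $M$ is injective. So Lemma \ref{source} applies. Let $N$ be the module of Definition \ref{N}. By Lemma \ref{pure} it is a directed union of direct sums of injective modules, and is therefore absolutely pure.

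\medskip
\noindent\textbf{Claim 1.} $N$ is an essential extension of a copy of $M^{(\omega)}$.

\smallskip
For $s\in T$ put $S_s=\iota_b(M_{|s|}[t])$, where $b$ is any branch through $s$. By \eqref{agree}, this is a submodule of $N$ that does not depend on $b$. An element of $S_s$ is determined by its coordinate at $s$, and is zero outside the initial segments of $s$. Looking at a node of maximal length in a relation, we see that the sum $S=\sum_sS_s$ is direct. Thus $S\cong M^{(\omega)}$.

The module $\bigoplus_{m\geq n}M_m=\rho_nH\cap\bigoplus_mM_m$ is essential in $\rho_nH$. Hence, for $q_b\neq0$, the module $\iota_b(q_b(\bigoplus_{m\geq n}M_m)[t])$ is essential in $\iota_b(q_b\rho_nH[t])$. It is also contained in $S$. Claim 1 now follows from Lemma \ref{pure}.

\medskip
\noindent\textbf{Claim 2.} There is no decomposition $N=D\oplus\bigoplus_{j\in J}D_j$ with $D\in\E$ and every $D_j$ extending.

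\smallskip
Suppose that there is one, with coordinate idempotents $p$ and $p_j$. By Lemma \ref{finite} and then Lemma \ref{small}, there are a finite set $J_0\subseteq J$ and an uncountable Borel set $A$ such that
\[\Phi=p\Phi+\sum_{j\in J_0}p_j\Phi\ \text{ on }A,\qquad p\Phi\in\C_0(A).\]
For $b\in X_1$ the elements $p_j\Phi(b)$ are bounded, and a bound on the degree is a closed condition on $b$. Shrinking $A$ to an uncountable Borel subset, we may therefore fix $d$ such that all coordinates of $p_j\Phi(b)$ have degree at most $d$, for all $b\in A$ and $j\in J_0$.

For $j\in J_0$, let $K_j$ be the submodule of elements of $D_j$ whose coordinates all have degree at most $d$. As $D_j$ is an extending summand of $N$, there is an idempotent $e_j\in\End(N)$ such that $K_j$ is essential in $e_jN$. Put $\alpha_1=t^{d+1}$ and $\alpha_2=(1-t)^{d+1}$. Expanding $(t+(1-t))^{2d+1}$ gives $\beta_1,\beta_2\in\Z[t]$ with $\beta_1\alpha_1+\beta_2\alpha_2=1$. Define
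\[g_{j,i}=e_j\,\beta_i(\tau)\,\alpha_i(\tau)\,p_j\qquad(j\in J_0,\ i=1,2).\]
Then $g_{j,1}+g_{j,2}=e_jp_j$. By Corollary \ref{rules}, $g_{j,i}\Phi\in\C_{\alpha_i}(A)$.

By Lemma \ref{key}, almost every $b\in A$ has an initial segment $s_0$ such that
\[p\Phi(b)(s)=0\quad\text{and}\quad g_{j,i}\Phi(b)(s)\in\alpha_i\widehat H[t]\qquad\text{for all }s\supseteq s_0,\ j\in J_0,\ i=1,2.\]
Since $A\cap X_1$ is uncountable, the same $s_0$ works for two distinct branches $b,c\in A\cap X_1$. Choose $n$ with $b\rest n\neq c\rest n$, and put
\[y=r_n(\iota_b(a)-\iota_c(a))\in N.\]
Then $y(b\rest n)=r_n\rho_na\neq0$, because $\rho_na\in\varphi_n(H)\setminus\varphi_{n+1}(H)$. Also $y(s)=0$ unless $s\supseteq s_0$.

The element $r_n$ kills the kernels of $W\to\widehat W$ and of the surjection $H\to\widehat H$. So the statements above about $\Phi(b)$ and $\Phi(c)$ become exact after multiplication by $r_n$. We obtain the following for $z=y$, and hence for every $z\in Ry$:
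\begin{enumerate}
\item[(a)] $z=pz+\sum_{j\in J_0}p_jz$;
\item[(b)] $p_jz\in K_j$ for $j\in J_0$;
\item[(c)] $(pz)(s)=0$ and $(g_{j,i}z)(s)\in\alpha_iH[t]$ for all $s\supseteq s_0$, $j\in J_0$ and $i=1,2$.
\end{enumerate}

Each $g_{j,i}$ maps $N$ into $e_jN$, where $K_j$ is essential. Thus $g_{j,i}^{-1}(K_j)$ is essential in $N$. Choose a nonzero $z\in Ry$ in the intersection of these finitely many essential submodules, and let $s\supseteq s_0$. The polynomial $(g_{j,i}z)(s)$ has degree at most $d$ and is divisible by $\alpha_i$, so it is zero. By (b),
\[p_jz=e_jp_jz=g_{j,1}z+g_{j,2}z,\]
and so $(p_jz)(s)=0$. Now (a) and (c) give $z(s)=0$. As a multiple of $y$, the element $z$ is also zero at every node that does not extend $s_0$. Hence $z=0$, a contradiction.
\end{proof}

\begin{theorem}\label{sigma}
The following conditions on an injective module $M$ are equivalent.
\begin{enumerate}
\item $M$ is $\Sigma$-injective.
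\item Every essential extension of $M^{(\omega)}$ has the finite exchange property.
\item Every essential extension of $M^{(\omega)}$ is a direct sum of modules each of which is extending or projective.
\item Every essential extension of $M^{(\omega)}$ is the direct sum of a module in $\E$ and a family of extending modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2), (3). The module $M^{(\omega)}$ is injective. So it has no proper essential extension, it is extending, and it has the exchange property.

(2) $\Rightarrow$ (4) and (3) $\Rightarrow$ (4) follow from the definition of $\E$.

(4) $\Rightarrow$ (1) is Lemma \ref{cs}.
\end{proof}

\begin{remark}
Injectivity of $M$ cannot be dropped, even if one only wants to conclude from (3) that $M$ is extending. Over $\Z/p^3\Z$ every module is a direct sum of uniform modules, but $\Z/p\Z\oplus\Z/p^3\Z$ is a standard example of a module that is not extending.
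\end{remark}

\begin{cor}\label{noeth}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item $R$ is left noetherian.
\item Every absolutely pure module has the finite exchange property.
\item Every absolutely pure module is the direct sum of a module in $\E$ and a family of extending modules.
\item Every essential extension of a direct sum of injective hulls of simple modules is the direct sum of a module in $\E$ and a family of extending modules.
\end{enumerate}
\end{cor}

\begin{proof}
Over a left noetherian ring all the modules in (2), (3) and (4) are injective. Suppose that $R$ is not left noetherian. Let $M$ be the injective hull of the direct sum of the injective hulls of the simple modules. It is a cogenerator, so every left ideal is the annihilator of a subset of $M$. By Fact \ref{chain}(1), $M$ is not $\Sigma$-injective. The module given by Lemma \ref{cs} violates (2), (3) and (4).
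\end{proof}

In particular, $R$ is left noetherian if every module with essential socle is a direct sum of extending modules. The quasi-injective form of this hypothesis was studied by Beidar and Jain \cite{bj}.

\section{Characterizing pure-semisimple rings and perfect rings}

\subsection{Pure-semisimple rings} We begin with a statement about a single module.

\begin{theorem}\label{local}
The following conditions on a module $M$ are equivalent.
\begin{enumerate}
\item $M$ is $\Sigma$-pure-injective.
\item Every module elementarily equivalent to $M^{(\omega)}$ has the exchange property.
\item Every module of cardinality at most $(|R|+\aleph_0)^{\aleph_0}$ that is elementarily equivalent to $M^{(\omega)}$ belongs to $\E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). The chain condition of Fact \ref{chain}(2) passes to $M^{(\omega)}$ and to every module elementarily equivalent to it. Now use Fact \ref{exch}(4).

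(2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (1). Suppose that $M$ is not $\Sigma$-pure-injective. By Fact \ref{chain}(2), after taking finite conjunctions, there is a descending sequence $(\varphi_n)$ such that the groups $\varphi_n(M)$ decrease strictly. Take an elementary submodule of $M$ of cardinality at most $|R|+\aleph_0$, and let $M'$ be its ultrapower by a nonprincipal ultrafilter on $\omega$. Such an ultrapower realizes every countable finitely satisfiable set of formulas with parameters. Hence $M'$ is complete, and so is $H=(M')^\omega$.

Apply Lemma \ref{source} to $M'$ and $H$. By Theorem \ref{notE}, the resulting module $N$ is not in $\E$. Moreover, $|N|\leq|W|\leq(|R|+\aleph_0)^{\aleph_0}$.

By Lemma \ref{pure}, $(M')^\omega$ is isomorphic to a direct summand of $N$, and $N$ is pure in a direct sum of powers of $M'$. Let $\varphi$ and $\psi$ be $pp$-formulas such that $\psi$ implies $\varphi$. It follows that $\varphi(N)/\psi(N)$ is zero if $\varphi(M)=\psi(M)$ and is infinite otherwise. The same is true of $M^{(\omega)}$. By the Baur--Monk theorem (see \cite{prest}), these indices determine a module up to elementary equivalence. So $N$ contradicts (3).
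\end{proof}

\begin{theorem}\label{pss}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item $R$ is left pure-semisimple.
\item Every left $R$-module has the exchange property.
\item Every left $R$-module has the finite exchange property.
\item Every left $R$-module has a clean endomorphism ring.
\item Every left $R$-module is a direct sum of modules with the finite exchange property.
\item Every left $R$-module of cardinality at most $(|R|+\aleph_0)^{\aleph_0}$ belongs to $\E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) and (1) $\Rightarrow$ (4) hold by Fact \ref{exch}(4), and (4) $\Rightarrow$ (3) holds by Fact \ref{exch}(3).

(2) $\Rightarrow$ (3) $\Rightarrow$ (5) $\Rightarrow$ (6) are immediate.

(6) $\Rightarrow$ (1). By Theorem \ref{local}, every module is $\Sigma$-pure-injective.
\end{proof}

\subsection{Perfect rings} Products of flat modules need not be flat, so here we take $H$ to be a cotorsion module instead of a product.

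\begin{theorem}\label{perfect}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item $R$ is left perfect.
\item Every flat left $R$-module has the finite exchange property.
\item Every flat left $R$-module belongs to $\E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) follows from parts (2) and (3) of Fact \ref{flat}, and (2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (1). Suppose that $R$ is not left perfect. By Fact \ref{flat}(2) there are $r_n\in R$ such that, with $c_0=1$ and $c_{n+1}=c_nr_n$, the right ideals $c_nR$ decrease strictly. Let $\varphi_n(x)$ be the formula $\exists y\,(x=c_ny)$.

By Fact \ref{flat}(1), choose a cotorsion module $M\supseteq R$ with $M/R$ flat, and a cotorsion module $H\supseteq M^{(\omega)}$ with $H/M^{(\omega)}$ flat. Both $M$ and $H$ are flat. Since $R$ is pure in $M$, the groups $\varphi_n(M)$ decrease strictly. Since $\Ext^1_R(H/M^{(\omega)},M)=0$, the coordinate projections extend to $H$.

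We check that $H$ is complete. Suppose that $z_{n+1}-z_n=c_ny_n$ in $H$ for all $n$. Let $P$ be free with basis $(g_n)_{n<\omega}$. The elements $g_n-r_ng_{n+1}$ freely generate a submodule $Q$. The quotient $P/Q$ is a direct limit of copies of $R$, so it is flat. As $H$ is cotorsion, the map $Q\to H$ sending $g_n-r_ng_{n+1}$ to $y_n$ extends to $P$. Let $x_n$ be the image of $g_n$. Then $x_n=y_n+r_nx_{n+1}$, and therefore
\[z_0+x_0-z_k=x_0-\sum_{n<k}c_ny_n=c_kx_k\in\varphi_k(H)\qquad\text{for all }k.\]

So Lemma \ref{source} applies. The resulting module $N$ is flat by Lemma \ref{pure}, and it is not in $\E$ by Theorem \ref{notE}.
\end{proof}

\begin{thebibliography}{CKLNZ06}

\bibitem[AGS]{ags}
Mohsen Asgharzadeh, Mohammad Golshani and Saharon Shelah, \emph{Kaplansky test problems for $R$-modules in ZFC}, arXiv:2106.13068.

\bibitem[Bas60]{bass}
Hyman Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

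\bibitem[BeJa05]{bj}
K. I. Beidar and S. K. Jain, \emph{When is every module with essential socle a direct sum of quasi-injectives?}, Comm. Algebra \textbf{33} (2005), 4251--4258.

\bibitem[BJS08]{bjs}
K. I. Beidar, S. K. Jain and Ashish K. Srivastava, \emph{New characterization of $\Sigma$-injective modules}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3461--3466.

\bibitem[BeKe02]{bk}
K. I. Beidar and W.-F. Ke, \emph{On essential extensions of direct sums of injective modules}, Arch. Math. \textbf{78} (2002), 120--123.

\bibitem[BEE01]{bbe}
Ladislav Bican, Robert El Bashir and Edgar Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem[CKLNZ06]{cklnz}
V. P. Camillo, D. Khurana, T. Y. Lam, W. K. Nicholson and Y. Zhou, \emph{Continuous modules are clean}, J. Algebra \textbf{304} (2006), 94--111.

\bibitem[Cha60]{chase}
Stephen U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

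\bibitem[CrJo64]{cj}
Peter Crawley and Bjarni J\'onsson, \emph{Refinements for infinite direct decompositions of algebraic systems}, Pacific J. Math. \textbf{14} (1964), 797--855.

\bibitem[Er09]{er}
Noyan Er, \emph{Rings whose modules are direct sums of extending modules}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2265--2271.

\bibitem[Fai66]{faith}
Carl Faith, \emph{Rings with ascending condition on annihilators}, Nagoya Math. J. \textbf{27} (1966), 179--191.

\bibitem[GoTr12]{gt}
R\"udiger G\"obel and Jan Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, second edition, De Gruyter (2012).

\bibitem[GrJe76]{gj}
Laurent Gruson and Christian U. Jensen, \emph{Deux applications de la notion de $L$-dimension}, C. R. Acad. Sci. Paris S\'er. A \textbf{282} (1976), 23--24.

\bibitem[GJS10]{gjs}
Pedro A. Guil Asensio, S. K. Jain and Ashish K. Srivastava, \emph{Direct sums of injective and projective modules}, J. Algebra \textbf{324} (2010), 1429--1434.

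\bibitem[HaIs75]{hi}
M. Harada and T. Ishii, \emph{On perfect rings and the exchange property}, Osaka J. Math. \textbf{12} (1975), 483--491.

\bibitem[Hui00]{hui}
Birge Huisgen-Zimmermann, \emph{Purity, algebraic compactness, direct sum decompositions, and representation type}, in Infinite Length Modules, Birkh\"auser (2000), 331--367.

\bibitem[JST12]{jst}
S. K. Jain, Ashish K. Srivastava and Askar A. Tuganbaev, \emph{Cyclic Modules and the Structure of Rings}, Oxford University Press (2012).

\bibitem[Kec95]{kec}
Alexander S. Kechris, \emph{Classical Descriptive Set Theory}, Springer (1995).

\bibitem[Nic77]{nic}
W. K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem[Pre09]{prest}
Mike Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press (2009).

\bibitem[War72]{war}
R. B. Warfield, Jr., \emph{Exchange rings and decompositions of modules}, Math. Ann. \textbf{199} (1972), 31--36.

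\bibitem[Yam74]{yam}
Kunio Yamagata, \emph{On projective modules with the exchange property}, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A \textbf{12} (1974), 149--158.

\bibitem[Zim77]{zim}
Wolfgang Zimmermann, \emph{Rein injektive direkte Summen von Moduln}, Comm. Algebra \textbf{5} (1977), 1083--1117.

\bibitem[ZH79]{zh79}
Birge Zimmermann-Huisgen, \emph{Rings whose right modules are direct sums of indecomposable modules}, Proc. Amer. Math. Soc. \textbf{77} (1979), 191--197.

\bibitem[ZHZ84]{zz84}
Birge Zimmermann-Huisgen and Wolfgang Zimmermann, \emph{Classes of modules with the exchange property}, J. Algebra \textbf{88} (1984), 416--434.

\end{thebibliography}

\end{document}
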